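\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\D{\mathcal D}
\def\W{\mathcal W}
\def\G{\mathcal G}
\def\Hn{\mathcal H^{n-1}}
\def\e{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[On Grad's adiabatic equation]{On Grad's adiabatic equation: existence and regularity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence and regularity of solutions to the equation that Grad proposed for the adiabatic equilibrium of a plasma, in which the pressure depends on the derivative of the decreasing rearrangement of the unknown. On any bounded $C^{1,1}$ domain of $\R^n$, $n\ge2$, every minimizer of Grad's energy is a weak solution whose gradient and pressure are H\"older continuous up to the boundary. For smooth data it is smooth near each regular level set. We also show that uniqueness and global smoothness can fail. The same method gives axisymmetric toroidal equilibria without current sheets, with prescribed cross-section, safety factor and entropy profile.
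\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
We are concerned with Grad's adiabatic equation
\begin{equation}\label{grad}
\begin{cases}
-\Delta u=p'(u) &\text{in }\Omega,\\
p(u^*)=\mu(u^*)\,|{u^*}'|^\gamma &\text{in }(0,|\Omega|),\\
u=0\ \text{ on }\partial\Omega, & \max u=1.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\geq2$, is a bounded domain of class $C^{1,1}$, and $u^*$ is the decreasing rearrangement of $u$ on $[0,|\Omega|]$. The exponent $\gamma>1$ and the entropy profile $\mu$ are given. The flux function $u\ge0$ and the pressure $p$ are both unknown.

The problem was formulated by Grad, Hu and Stevens \cite{GHS}. A slowly compressed plasma conserves the mass and the entropy between any two flux surfaces, and this leads to the second line of \eqref{grad}. Formally, \eqref{grad} is the Euler--Lagrange equation of
\[
J(u)=\frac12\int_\Omega|\nabla u|^2\,dx+\frac1{\gamma-1}\int_0^{|\Omega|}\mu(u^*)\,|{u^*}'|^\gamma\,ds,
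\]
a form of the energy of Kruskal and Kulsrud \cite{KK}, in the class
\[
\mathcal A=\{u\in H^1_0(\Omega):\ u\ge0,\ \operatorname{ess\,sup}u=1\}.
\]
For $\gamma=2$ and $\mu=\frac12$ the equation reads $-\Delta u(x)={u^*}''(|\{u\ge u(x)\}|)$. The nonlocal term thus has the same order as the Laplacian. Moreover, the derivative of the rearrangement does not depend continuously on $u\in H^1$ \cite{AL}.

Most of the mathematical literature deals with the Grad--Mercier model, where ${u^*}''$ is replaced by a given function; see \cite{MT,CT} for existence and \cite{AP} for numerical analysis. Caffarelli, Farah and Restrepo \cite{CFR} proved uniqueness and $C^{1,1}$ regularity for that model when the given function is monotone. The rigorous study of \eqref{grad} itself is due to Laurence and Stredulinsky. They started it in \cite{LS1}, and in \cite{LS2} they obtained minimizers with a gradient bound in the plane. Existence in arbitrary dimension, regularity and uniqueness for Grad's original equation are listed as major open problems in \cite[Section 1.1]{CFR}.

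We address these three questions. In every dimension, and with no convexity or smallness assumption, we prove that \eqref{grad} has a solution with H\"older continuous gradient and pressure. We also show that solutions are in general not unique.

\subsection{Statements of the main results}\ \medskip

\noindent\textbf{Assumptions:} The function $\mu:[0,1]\to[0,\infty)$ is Lipschitz and satisfies
\begin{enumerate}
\item[$(H)$] $\mu(1)>0$, and $\mu'\ge-\Lambda\mu$ a.e. for some $\Lambda\ge0$.
\end{enumerate}
Every positive Lipschitz function satisfies $(H)$. The hypothesis also allows $\mu$ to vanish on an interval $[0,t]$, which describes a plasma surrounded by vacuum.

\medskip
\noindent\textbf{Notations:} By a \textbf{solution} of \eqref{grad} we mean a function $u\in\mathcal A\cap C^1(\overline\Omega)$, together with $p\in C([0,1])$, such that the second line of \eqref{grad} holds a.e. and
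\begin{equation}\label{weak}
\Div\Big(\nabla u\otimes\nabla u-\tfrac12|\nabla u|^2\,\mathrm{Id}+p(u)\,\mathrm{Id}\Big)=0
\end{equation}
in the sense of distributions. This is the balance of forces in conservation form. For smooth $u$ and $p$ it says that $(\Delta u+p'(u))\nabla u=0$. A constant is \textbf{universal} if it depends only on $n,\Omega,\gamma,\mu$, and $C$ denotes any such constant.

\medskip
\noindent\textbf{Main results:} The central result is the following.

\begin{theorem}\label{thm main}
There is $\alpha\in(0,1)$, depending only on $\gamma$, with the following property. The functional $J$ attains its minimum in $\mathcal A$. Every minimizer is a solution of \eqref{grad} and satisfies
\[
\|u\|_{C^{1,\alpha/2}(\overline\Omega)}+\|p\|_{C^{0,\alpha}([0,1])}\le C.
\]
If $\mu>0$, then also $u^*\in C^{1,\alpha/\gamma}([0,|\Omega|])$.
\end{theorem}

A jump of $\nabla u$ is a current sheet, so minimizers carry no current sheets, whatever the topology of their level sets. The theorem is false for $n=1$, where the minimizer for constant $\mu$ is a tent function. Away from the critical levels the equation holds classically.

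\begin{theorem}\label{thm smooth}
Let $u$ be a solution of \eqref{grad} and let $t_0\in(0,1)$. Assume that $\nabla u\ne0$ on $\{u=t_0\}$ and that $\mu$ is $C^\infty$ near $t_0$. Then $p$ is $C^\infty$ near $t_0$, and $u$ is a $C^\infty$ solution of $-\Delta u=p'(u)$ near $\{u=t_0\}$.
\end{theorem}

In the Grad--Mercier model of \cite{CFR}, the solution inherits the symmetries of the domain. Grad's equation behaves differently.

\begin{theorem}\label{thm examples}\
\begin{enumerate}
\item[(i)] If $\Omega$ is an annulus, then no solution of \eqref{grad} is radial. Hence $J$ has infinitely many minimizers.
\item[(ii)] For $n=\gamma=2$ and $\mu=\frac12$, there is a smooth simply connected domain on which $J$ has at least two minimizers.
\item[(iii)] If $n=2$, $\gamma\le2$, $\mu>0$ and $\Omega$ is not simply connected, then no minimizer is in $C^3(\overline\Omega)$.
\end{enumerate}
\end{theorem}

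Our last result concerns the toroidal problem that \eqref{grad} models. In it, the toroidal flux inside each level set is prescribed as well, through the safety factor $q$. We use cylindrical coordinates $(r,\phi,z)$.

\begin{theorem}\label{thm torus}
Let $\Omega\Subset\{(r,z):r>0\}$ be a $C^{1,1}$ domain, and let $q$ be positive and Lipschitz on $[0,1]$. There are $u\in\mathcal A\cap C^{1,\alpha/2}(\overline\Omega)$ and H\"older continuous functions $p,F\ge0$ on $[0,1]$ such that the field $B=\nabla u\times\nabla\phi+F(u)\nabla\phi$ satisfies
\[
\Div(B\otimes B)=\nabla\big(p(u)+\tfrac12|B|^2\big),\qquad \Div B=0
\]
weakly in the solid of revolution of $\Omega$, and is tangent to its boundary. Moreover, for all $t\in[0,1]$,
\begin{equation}\label{invariants}
\int_{\{u>t\}}\frac{F(u)}r\,dr\,dz=2\pi\int_t^1q,\qquad
\int_{\{u>t\}}p(u)^{1/\gamma}\,r\,dr\,dz=\int_t^1\mu^{1/\gamma}.
\end{equation}
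\end{theorem}

\subsection{Remarks on Theorem \ref{thm main}}
The existence of a minimizer in $H^1_0$ is a matter of lower semicontinuity, in the spirit of \cite{LS1}. The difficulty is the continuity of the pressure, which we derive from convexity.

The second term of $J$ is a convex function of the distribution of $u$. After a cut-off in the levels, the functions $u+\tau$ and $u-\tau$ have almost the same energy as $u$. If we choose between them at random in small cubes, the distribution of the resulting function is close to the average of their distributions. By convexity this gains an amount comparable to $\int|p(t+\tau)-p(t-\tau)|^2dt$. Minimality then forces that integral to be small.

Three points need care.
\begin{itemize}
\item The distributions must be close in total variation. We achieve this by adding a small random wave, and this requires $n\ge2$.
\item The shifts violate the boundary condition. We repair this by first making the function one-dimensional near $\partial\Omega$.
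\item Continuity of $p$ does not by itself control the cost of replacing $u$ by a harmonic function in a ball. We therefore run the argument for a problem in which the distribution may be altered at a transport cost $A|t-s|^\alpha$, and we show that nothing is transported when $A$ is large.
\end{itemize}
The outcome is that every minimizer satisfies
\begin{equation}\label{almost}
\frac12\int_\Omega|\nabla u|^2\le\frac12\int_\Omega|\nabla v|^2+A\int_\Omega|u-v|^\alpha\qquad\text{for all bounded }v\in H_0^1(\Omega).
\end{equation}

Several tools are borrowed. Penalizations that become exact at a finite parameter appear in the work of Aguilera, Alt and Caffarelli \cite{AAC}. Lemma \ref{lem wave} is a variant of the $L^2$ estimates for projections and local times of Kaufman \cite{Ka} and Berman \cite{Be}. We use Lipschitz truncation as in \cite{AF}, and we pass from \eqref{almost} to regularity as in Giaquinta and Giusti \cite{GG}. The hodograph form of \eqref{weak} is that of Koch and Nadirashvili \cite{KN}. Convexity in the image measure is exploited in a different way, for a problem in elasticity, in \cite{GKLP}.

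Our exponent $\alpha$ is very small, and we make no attempt to optimize it. We do not know whether the critical values of a minimizer always form a null set, or whether minimizers are unique in convex domains. The topology of the level sets is not prescribed in any of our theorems.

\subsection{Organization of the paper}
Section \ref{sec pre} introduces the penalized problem and the competitors we use. Section \ref{sec exact} shows that the penalization is exact. The four theorems are proved in Section \ref{sec reg}.

\section{Preliminary Results}\label{sec pre}

For a function $f$ on $\Omega$, let $\nu_f=f_\#(dx)$ be its distribution and let $\D(f)=\frac12\int_\Omega|\nabla f|^2$. For a measure $\nu$ on $\R$ we write $\nu=\dot\nu\,dt+\nu^s$ for the Lebesgue decomposition. The total variation of a measure is denoted by $\|\cdot\|$, and $\Per$ is the perimeter in $\R^n$. We put $\langle t\rangle=\dist(t,2\mathbb Z)$; this map folds $\R$ onto $[0,1]$. Finally, we fix the exponents
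\[
\kappa_0=\tfrac14\min\{1,\gamma-1\},\quad \theta_0=\tfrac1{20},\quad \theta_1=\tfrac1{300}\kappa_0\theta_0,\quad \kappa=\tfrac13\kappa_0\theta_1,\quad\alpha=\tfrac13\kappa .
\]

If $u\in\mathcal A$, then $u^*$ is absolutely continuous, by the P\'olya--Szeg\H o inequality \cite{BZ}. It carries Lebesgue measure on $\{{u^*}'=0\}$ to $\nu_u^s$, and $\dot\nu_u(u^*)=1/|{u^*}'|$ a.e. on $\{{u^*}'\neq0\}$. The substitution $t=u^*(s)$ gives
\begin{equation}\label{Jm}
J(u)=\D(u)+\frac1{\gamma-1}\int_0^1\mu\,\dot\nu_u^{\,1-\gamma}\,dt .
\end{equation}

\subsection{The penalized problem}
Let $m_0>0$ be a small number, to be fixed after Lemma \ref{lem cons}. Let $w(m)=m^{1-\gamma}/(\gamma-1)$ for $m\ge m_0$, and continue $w$ by its tangent line on $[0,m_0]$. Then $w$ is positive, convex and decreasing, and $w$, $w'$, $w''$ and $m^2w''$ are bounded. Also
\begin{equation}\label{w}
w(m)\le w(m)-mw'(m)=\tfrac\gamma{\gamma-1}\max\{m,m_0\}^{1-\gamma}\le\gamma w(m).
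\end{equation}
For a finite measure $\nu\ge0$ on $\R$ we set
\[
\W(\nu)=\int_0^1\mu\,w(\dot\nu)\,dt .
\]
If $I$ is an interval and $\varphi$ is a probability density supported in $[-\delta,\delta]$, then
\begin{equation}\label{jensen}
\W\big(\nu|_{\R\setminus I}+\varphi*\nu|_I\big)\le\W(\nu)+C\delta .
\end{equation}
Indeed, the density does not decrease outside $I$, and Jensen's inequality applies at all points of $I\cap(0,1)$ farther than $\delta$ from its ends. Taking $I=\R$ and mollifiers $\varphi_\delta$, and recalling that $\varphi_\delta*\nu\to\dot\nu$ a.e., we get $\W(\nu)=\sup_\delta(\W(\varphi_\delta*\nu)-C\delta)$. So $\W$ is weakly lower semicontinuous.

A \emph{plan} from $\nu$ to $\varrho$ is a compactly supported measure $\Pi\ge0$ on $\R^2$ with marginals $\nu$ and $\varrho$. For $A\ge|w'(0)|\operatorname{Lip}\mu$ we define
\[
\W_A(\nu)=\inf_{\varrho,\,\Pi}\Big\{\W(\varrho)+A\int|t-s|^\alpha\,d\Pi(t,s)\Big\},\qquad \mathcal E(f)=\D(f)+\W_A(\nu_f).
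\]
Clearly $\mathcal E\le\D+\W(\nu_{\cdot})\le J$ on $\mathcal A$. \emph{The constants in Sections \ref{sec pre} and \ref{sec exact} do not depend on $A$.}

Let $\Pi$ be a plan starting from $\nu$, and let $0\le\sigma_1\le\nu$ and $\sigma_2\ge0$. Then
\begin{equation}\label{newplan}
\Big(1-\frac{d\sigma_1}{d\nu}(t)\Big)\Pi+(\mathrm{id},\mathrm{id})_\#\sigma_2
\end{equation}
is a plan starting from $\nu-\sigma_1+\sigma_2$, and its transport cost is no larger. Since $w$ is Lipschitz, it follows that
\begin{equation}\label{TV}
|\W_A(\nu)-\W_A(\nu')|\le C\|\nu-\nu'\|.
\end{equation}

Let $e$ be the infimum of $\mathcal E$ over bounded functions in $H^1_0(\Omega)$. Testing with $(1-|x-x_0|^n/r^n)_+$, we see that $e$ is bounded independently of $A$ and $m_0$. Truncating all values to $[0,1]$ increases no term of the energy. So the direct method gives $u\in H_0^1(\Omega)$ with $0\le u\le1$, and a plan $\Pi$ on $[0,1]^2$ from $\nu_u$ to some $\varrho$, such that
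\[
e=\D(u)+\W(\varrho)+A\int|t-s|^\alpha\,d\Pi .
\]
We call such a $(u,\Pi)$ a \emph{minimizing pair}, and $p=-\mu\,w'(\dot\varrho)$ its pressure. A minimizing pair is fixed until the end of Section \ref{sec exact}.

\begin{lemma}\label{lem plan}
The function $p$ has a representative with $|p(t)-p(s)|\le A|t-s|^\alpha$ on $[0,1]$. It satisfies $p(s)-p(t)=A|t-s|^\alpha$ on $\spt\Pi$, and it vanishes $\varrho^s$-a.e.
\end{lemma}

\begin{proof}
Let $P(t)=\operatorname{ess\,sup}_{s\in[0,1]}\big(p(s)-A|t-s|^\alpha\big)$. This function satisfies the H\"older bound, and $0\le p\le P\le|w'(0)|\mu$ a.e.

Let $\Pi'$ be a plan on $[0,1]^2$ from $\nu_u$ to an absolutely continuous measure. Differentiating the energy of $(1-h)\Pi+h\Pi'$ at $h=0^+$ gives
\[
\int\big(p(s)-A|t-s|^\alpha\big)\,d\Pi'\le\int_0^1 p\,\dot\varrho-A\int|t-s|^\alpha\,d\Pi .
\]
The left side can be made arbitrarily close to $\int P\,d\nu_u$. To do so, cut $[0,1]$ into short intervals and spread the mass of each over a set of positive measure where the supremum is almost attained. Therefore
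\[
\int\big(A|t-s|^\alpha-P(s)+P(t)\big)\,d\Pi+\int_0^1(P-p)\,\dot\varrho+\int P\,d\varrho^s\le0 .
\]
The three integrands are nonnegative, so they vanish. Where $\dot\varrho=0$ we have $p=|w'(0)|\mu\ge P$. Thus $p=P$ a.e., and the lemma follows.
\end{proof}

By the coarea formula, $u_\#(|\nabla u|^2dx)$ is absolutely continuous. We call its density $K$, and we set
\[
N(y)=\alpha A\int_{\{t\ne s,\ \min\{t,s\}\le y\le\max\{t,s\}\}}|t-s|^{\alpha-1}\,d\Pi,\qquad
\Theta=K+N+\mu\big(w(\dot\varrho)-\dot\varrho\,w'(\dot\varrho)\big).
\]
The next lemma is a version of the surface-averaged equation of \cite{GHS}.

\begin{lemma}\label{lem cons}
We have $\Theta'=\mu'w(\dot\varrho)$ and $\Theta\le C_0$ a.e. in $(0,1)$, where $C_0$ does not depend on $A$ or $m_0$. If $m_0$ is smaller than a universal constant and $\varrho=\nu_u$, then $\dot\nu_u>m_0$ a.e. in $(0,1)$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $m_0$. Let $\zeta\in C_c^\infty(0,1)$ and $\Phi=\mathrm{id}+h\zeta$, with $h$ small. The pair $(\Phi(u),(\Phi,\Phi)_\#\Pi)$ has energy
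\begin{equation}\label{reparam}
\frac12\int_0^1\Phi'^2K+\int_0^1\mu(\Phi)\,\Phi'\,w(\dot\varrho/\Phi')+A\int|\Phi(t)-\Phi(s)|^\alpha\,d\Pi .
\end{equation}
Its derivative at $h=0$ is $\int(\Theta\zeta'+\mu'w(\dot\varrho)\zeta)$, and it must vanish. This is the equation for $\Theta$.

Choose $t_1\in(0,1)$ with $\mu\ge\mu(1)/2$ on $[t_1,1]$. By \eqref{w} and $(H)$, we have $\Theta'\ge-\Lambda\Theta$ on $(0,1)$ and $|\Theta'|\le C\Theta$ on $(t_1,1)$. Also $\int_0^1\Theta\le\max\{2,\gamma\}\,e$. Gronwall's lemma gives $\Theta\le C_0$.

Now let $\varrho=\nu_u$. By \eqref{w}, $\max\{\dot\nu_u,m_0\}\ge1/C$ on $(t_1,1)$. If $m_0$ is small, this means that $\dot\nu_u\ge1/C$ there, and so $|\{u>t_1\}|\ge1/C$. For $0<t<t+h<t_1$, the isoperimetric inequality then gives
\[
\frac hC\le\int_t^{t+h}\Per(\{u>s\})\,ds=\int_{\{t<u<t+h\}}|\nabla u|\le(C_0h)^{1/2}\,\nu_u((t,t+h))^{1/2}.
\]
Hence $\dot\nu_u\ge1/C$ on $(0,t_1)$ as well.
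\end{proof}

From now on $m_0$ is a fixed universal constant for which Lemma \ref{lem cons} applies.

\subsection{Competitors with jumps}
We need Campanato's criterion in the following form. Write $\Omega_r=\Omega\cap B_r(x_0)$, and let $h$ be harmonic in $\Omega_r$ with $h-u\in H^1_0(\Omega_r)$.

\begin{lemma}\label{lem camp}
Let $0\le\beta\le\frac12$. Suppose that $\int_{\Omega_r}|\nabla(u-h)|^2\le Cr^{n+2\beta}$ for all $x_0\in\overline\Omega$ and $r\le1$. Then $\nabla u$ is universally bounded in $BMO(\Omega)$ if $\beta=0$, and in $C^{0,\beta}(\overline\Omega)$ if $\beta>0$.
\end{lemma}

\begin{proof}
Let $X(h,r)=\inf_{\xi\in\R^n}\int_{\Omega_r}|\nabla h-\xi|^2$. Flattening the boundary and freezing coefficients gives the standard estimates, for $\rho<r$,
\[
\int_{\Omega_\rho}|\nabla h|^2\le C\Big(\frac{\rho^n}{r^n}+r^2\Big)\int_{\Omega_r}|\nabla h|^2,\qquad
X(h,\rho)\le C\frac{\rho^{n+2}}{r^{n+2}}X(h,r)+Cr^2\int_{\Omega_r}|\nabla h|^2 .
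\]
By the iteration lemma \cite[Chapter III]{Gi}, the first one implies $\int_{\Omega_r}|\nabla u|^2\le Cr^{n-1}$. The second one then implies $X(u,r)\le Cr^{n+2\beta}$.
\end{proof}

For $f\in BV(\R^n)$ we write $Df=\nabla f\,dx+D^sf$. Our competitors vanish outside $\Omega$, so $\|D^sf\|$ includes the integral of the absolute value of their trace on $\partial\Omega$.

\begin{lemma}\label{lem trunc}\
\begin{enumerate}
\item[(i)] Let $f\in BV(\R^n)$ be bounded and vanish outside $\Omega$. If $|\nabla f|\le\lambda$ with $\lambda\ge1$, then $e\le\mathcal E(f)+C\lambda\|D^sf\|$.
\item[(ii)] For $0<\tau<\frac12$ there is $\bar u:\R^n\to[0,1]$, vanishing outside $\Omega$, with $\operatorname{Lip}\bar u\le C|\log\tau|$ and $|\{\bar u\ne u\}|\le\tau^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in BV(\R^n)$ vanish outside $\Omega$, and let $M$ be the maximal operator. At Lebesgue points $x$ with $M|Df|(x)\le2\lambda$, the mean of $|f-f(x)|$ on any ball $B_r(x)$ is at most $C\lambda r$ \cite[Section 6.6.2]{EG}. So $f$ is $C\lambda$-Lipschitz on the set of these points. There we also have $|f|\le C\lambda\dist(\cdot,\partial\Omega)$, because the complement of $\Omega$ has uniformly positive density. Hence $f$ agrees a.e. on $\{M|Df|\le2\lambda\}$ with a $C\lambda$-Lipschitz function $\tilde f$ that vanishes outside $\Omega$.

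In case (i), $|\{f\neq\tilde f\}|\le|\{M|D^sf|>\lambda\}|\le C\|D^sf\|/\lambda$. By \eqref{TV}, $e\le\mathcal E(\tilde f)\le\mathcal E(f)+C\lambda^2|\{f\ne\tilde f\}|$.

For (ii), minimality and \eqref{TV} give $\int_{\Omega_r}|\nabla(u-h)|^2\le Cr^n$. By Lemma \ref{lem camp} and the John--Nirenberg inequality, $|\{M|\nabla u|>2\lambda\}|\le C\exp(-\lambda/C)$. Take $\lambda=C|\log\tau|$ and truncate $\tilde u$ to $[0,1]$.
\end{proof}

Let $\xi$ be uniformly distributed in $[0,2]$. Let $\eta$ be an independent random vector with a fixed smooth radial density supported in $B_1$. The \emph{random wave} of height $\delta$ and length $R$ is
\[
G(x)=\delta\,\langle\xi+\eta\cdot x/R\rangle .
\]
For each $x$, the value $G(x)$ is uniformly distributed in $[0,\delta]$. Moreover $|\nabla G|\le\delta/R$ and $\E\nabla G(x)=0$.

\begin{lemma}\label{lem wave}
Let $E\subset\Omega$ be measurable. Let $f$ be a random function on $E$, independent of $G$, with values in an interval $I$. Assume that $f(x)$ and $f(y)$ are independent whenever $|x-y|>R$. Then $\sigma=(f+G)_\#(1_E\,dx)$ satisfies
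\[
\E\|\sigma-\E\sigma\|\le C\,(|I|+\delta)^{1/2}(R/\delta)^{1/2}|E|^{3/4}.
\]
\end{lemma}

\begin{proof}
Fix $x\ne y$ and put $k=R/|x-y|$. Modulo $2$, the phase $\xi+\eta\cdot x/R$ is uniform and independent of $\eta$. The density of $\eta\cdot(y-x)/R$ modulo $2$ is one half of a Riemann sum, with step $2k$, of the density of $\eta_1$. It therefore differs from $\frac12$ by at most $Ck$. Consequently $(G(x),G(y))$ has a density on $[0,\delta]^2$ that differs from $\delta^{-2}$ by at most $Ck\delta^{-2}$.

Let $v=f+G$, and let $\hat v=\hat f+\hat G$ be an independent copy. We claim that the densities of $v(x)-v(y)$ and $v(x)-\hat v(y)$ differ by at most $Ck/\delta$. If $k<1$, this holds because $f(x)-f(y)$ and $f(x)-\hat f(y)$ have the same law. If $k\ge1$, both densities are bounded by $Ck/\delta$.

For an even mollifier $\varphi$ and $\psi=\varphi*\varphi$, we obtain
\begin{align*}
\E\|\varphi*(\sigma-\E\sigma)\|_{L^2}^2&=\int_E\int_E\E\big[\psi(v(x)-v(y))-\psi(v(x)-\hat v(y))\big]\,dx\,dy\\
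&\le\frac{CR}\delta\int_E\int_E\frac{dx\,dy}{|x-y|}\le\frac{CR}\delta|E|^{2-1/n}\le\frac{CR}\delta|E|^{3/2},
\end{align*}
where we used $n\ge2$. The measures are supported in an interval of length $|I|+\delta$. We conclude by the Cauchy--Schwarz inequality and Fatou's lemma, letting $\varphi$ tend to a Dirac mass.
\end{proof}

Lemma \ref{lem trunc}(i) and \eqref{TV} will be used together in the following form. If $v$ is a random function as in Lemma \ref{lem trunc}(i), then
\begin{equation}\label{random}
e\le\E\D(v)+\W_A(\E\nu_v)+C\,\E\|\nu_v-\E\nu_v\|+C\lambda\,\E\|D^sv\| .
\end{equation}

\section{Exactness of the penalization}\label{sec exact}

The purpose of this section is to prove the following statement.

\begin{proposition}\label{prop exact}
If $A$ is larger than a universal constant, then $\Pi$ is concentrated on the diagonal.
\end{proposition}

Suppose that it is not. Let $2\tau>0$ be the maximum of $|t-s|$ on $\spt\Pi$, and let $t_0$ be the midpoint of a pair that attains it. By Lemma \ref{lem plan},
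\[
A(2\tau)^\alpha=|p(t_0+\tau)-p(t_0-\tau)|\le C .
\]
So we may assume that $\tau$ is smaller than any given universal constant. Define
\[
\G=\int_{t_0-\tau}^{t_0+\tau}\big|p(\langle t+\tau\rangle)-p(\langle t-\tau\rangle)\big|^2\,dt .
\]
By the H\"older bound in Lemma \ref{lem plan}, the integrand is at least $(A\tau^\alpha/2)^2$ for $|t-t_0|\le4^{-1/\alpha}\tau$. Thus $\G\ge A^2\tau^{1+2\alpha}/C$.

In this section, $X\lesssim Y$ and $X=O(Y)$ both mean $|X|\le C|\log\tau|^CY$. We will show that
\begin{equation}\label{goal}
\G\lesssim\tau^{1+\kappa}.
\end{equation}
Since $\kappa=3\alpha$, this gives $A\le C$ and proves the proposition.

If $\dist(t_0,\{0,1\})>2\tau^{1-\kappa}$, we put $c=t_0$ and $\ell=\tau^{1-\kappa}$. Otherwise we let $c\in\{0,1\}$ be the endpoint nearest to $t_0$, and $\ell=3\tau^{1-\kappa}$. In both cases $|t_0-c|+2\tau\le\ell$. With $\bar u$ from Lemma \ref{lem trunc}(ii), we set
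\[
E_r=\{x\in\Omega:|\bar u(x)-c|<r\},\qquad \e=\tau^{\theta_1},\qquad r_j=\tau\e^{-j},\qquad R=r_{100}.
\]

\subsection{Levels of large measure}
We first show that the pressure is small wherever $u$ occupies too much volume.

\begin{lemma}\label{lem mass}
Let $2\tau\le L\le1$ and $0<\theta\le\theta_0$. If $|E_L|\ge L^{1-\theta}$, then
\[
\int_{[0,1]\cap(c-L,c+L)}p\,dt\lesssim L^{1+\kappa_0\theta}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We find $E\subset E_{2L}$ with $L^{1-\theta/4}\le|E|\le2L^{1-\theta/4}$ and $\Per(E)\lesssim L^{\theta/4}$.

Let $V(r)=|E_r|$. Since $K\le C_0$, we have $\int_{E_{2L}}|\nabla\bar u|^2\lesssim L$. By the coarea formula and the Cauchy--Schwarz inequality,
\[
\int_L^{2L}\frac{\Per(E_r;\Omega)}{V(r)^{1/2}}\,dr\le\Big(\int_{E_{2L}}|\nabla\bar u|^2\Big)^{1/2}\Big(\int_L^{2L}\frac{V'}V\,dr\Big)^{1/2}\lesssim L^{1/2}.
\]
So for some $r\in(L,2L)$ we have $\Per(E_r)\lesssim1+(V(r)/L)^{1/2}\lesssim L^{\theta/2-1}V(r)$.

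Cut $E_r$ by a grid of cubes of side $L^{1/2}$. For a suitable translation of the grid, the cuts have area at most $CL^{-1/2}V(r)$. The perimeters of the pieces then add up to $O(L^{\theta/2-1}V(r))$, and each piece has volume at most $L^{n/2}\le L$. Order the pieces by increasing ratio of perimeter to volume, and collect them until the volume reaches $L^{1-\theta/4}$. Their union is $E$.

\emph{Step 2.} We spread the values on $E$ uniformly over $I=(c-3L,c+3L)$.

Let $G$ be the random wave of height $6L$ and length $L^{1-\theta}$. Put $v=c-3L+G$ on $E$, and $v=\bar u$ elsewhere. Then $\|D^sv\|\le5L\Per(E)\lesssim L^{1+\theta/4}$ and $\D(v)\le\D(u)+O(L^{1+\theta})$. By Lemma \ref{lem wave}, $\E\|\nu_v-\E\nu_v\|\le CL^{5/4-\theta}\le CL^{1+\theta}$.

Let $\sigma_1=u_\#(1_{E\cap\{u=\bar u\}}dx)$, and let $\sigma_2$ be the uniform measure of mass $|E|$ on $I$. Then $\E\nu_v$ is within $C\tau^3$ of $\nu_u-\sigma_1+\sigma_2$ in total variation. For the latter measure we use the plan \eqref{newplan}. Since $\Pi$ moves mass by at most $2\tau\le L$, its second marginal equals $\varrho$ outside $I$. In $I$ it has density at least $L^{-\theta/4}/6$. So \eqref{random} gives
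\[
e\le e-\int_{I\cap[0,1]}\mu\,w(\dot\varrho)\,dt+CL^{1+(\gamma-1)\theta/4}+O(L^{1+\theta/4}).
\]
As $p\le C\mu\,w(\dot\varrho)$, the lemma follows.
\end{proof}

We apply the lemma with $(L,\theta)=(2\ell,\theta_1)$ and with $(L,\theta)=(2R,\theta_0)$. In both cases $L$ is comparable to $\tau^{1-a}$, where $a=\kappa_0\theta/3\ge\kappa$, so that $L^{1+\kappa_0\theta}\le C\tau^{1+\kappa}$. If the hypothesis of the lemma holds in either case, then \eqref{goal} follows, because $0\le p\le C$. We may therefore assume that
\begin{equation}\label{mass}
|E_{2\ell}|\le C\tau\e^{-2},\qquad |E_{2R}|\le CR^{19/20}\le C\tau^{9/10}.
\end{equation}

\subsection{Mixing two shifts}
Define
\[
\zeta(t)=\min\{1,(2-|t-c|/\ell)_+\},\qquad\Phi_\pm=\mathrm{id}\pm\tau\zeta,\qquad T_\pm=\langle\Phi_\pm\rangle .
\]
The maps $\Phi_\pm$ are increasing homeomorphisms of $\R$, equal to the identity outside $(c-2\ell,c+2\ell)$. On $[0,1]$ the folding has an effect only if $c\in\{0,1\}$. Consider the averages
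\[
\bar\D=\frac12\sum_\pm\D(T_\pm(u)),\qquad\bar\nu=\frac12\sum_\pm (T_\pm)_\#\nu_u,\qquad\bar\varrho=\frac12\sum_\pm(T_\pm)_\#\varrho .
\]

\begin{lemma}\label{lem gain}
We have $\bar\D+\W(\bar\varrho)\le\D(u)+\W(\varrho)-\G/C+C\tau^{1+\kappa}$.
\end{lemma}

\begin{proof}
First, $\bar\D=\frac12\int_0^1(1+\tau^2\zeta'^2)K\le\D(u)+C\tau^2/\ell$.

Suppose that $c\notin\{0,1\}$, and let $\varrho_\pm=(\Phi_\pm)_\#\varrho$. Then $\W(\varrho_\pm)$ is the second term of \eqref{reparam} with $\Phi=\Phi_\pm$. The function $a\mapsto a\,w(m/a)$ has a bounded second derivative near $a=1$, uniformly in $m$. The terms linear in $\tau\zeta'$ cancel in the sum, and $\mu$ is Lipschitz, so
\[
\tfrac12\big(\W(\varrho_+)+\W(\varrho_-)\big)\le\W(\varrho)+C\tau\ell+C\tau^2/\ell\le\W(\varrho)+C\tau^{1+\kappa}.
\]
Since $w$ is convex and $w'$ is Lipschitz,
\[
\tfrac12\big(w(a)+w(b)\big)-w\big(\tfrac{a+b}2\big)\ge\tfrac1C|w'(a)-w'(b)|^2 .
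\]
We use this with $a=\dot\varrho_+(t)$ and $b=\dot\varrho_-(t)$, and note that $\dot\varrho_\pm(t)=\dot\varrho(t\mp\tau)$ for $|t-t_0|\le\tau$. It gives $\frac12(\W(\varrho_+)+\W(\varrho_-))-\W(\bar\varrho)\ge\G/C-C\tau^3$, as required.

If $c\in\{0,1\}$, we extend $\mu$ evenly across $c$ and add to $\varrho$ its mirror image. We also replace $\W$ by one half of the integral over the doubled interval. The reflection conjugates $\Phi_+$ to $\Phi_-$, so $\frac12(\varrho_++\varrho_-)$ is even about $c$ and agrees with $\bar\varrho$ on $(0,1)$. The same computation applies.
\end{proof}

Next we show that these averages are almost realized by a competitor.

\begin{lemma}\label{lem mix}
There is a random function $f\in BV(\R^n)$, vanishing outside $\Omega$, such that:
\begin{enumerate}
\item[(a)] $|\nabla f|\lesssim1$, $f=\bar u$ outside $E_R$, and $|f-c|<R$ in $E_R$;
\item[(b)] $f(x)$ and $f(y)$ are independent if $|x-y|>R$;
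\item[(c)] $\E\D(f)\le\bar\D+O(\e\tau)$ and $\|\E\nu_f-\bar\nu\|+\E\|D^sf\|\lesssim\e\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $u$ by $\bar u$ in $\bar\D$ and $\bar\nu$ costs $O(\tau^3)$, which we ignore. Let $S$ be the layer $\{x\in\Omega:\dist(x,\partial\Omega)<r_{41}\}$. Take a grid of cubes of diameter $R$. Let $\Sigma$ be the union of their faces, and let $\Sigma'$ be the $Cr_{20}$-neighborhood of $\Sigma$. By averaging over translations of the grid and using \eqref{mass}, we can arrange that
\begin{equation}\label{grid}
\Hn\big(\Sigma\cap(E_{2\ell}\cup S)\big)\le\frac{Cr_{41}}R,\qquad|\Sigma'\cap S|\le\frac{Cr_{20}r_{41}}R,\qquad\Hn(\Sigma'\cap\partial\Omega)\le\frac{Cr_{20}}R .
\end{equation}
Each cube receives a uniformly random sign. All the random choices in this proof are independent, which gives (b).

If $c\ne0$, we put $f=T_\pm(\bar u)$ in each cube, according to its sign. Here $T_\pm(0)=0$. The only jumps lie on $\Sigma\cap E_{2\ell}$ and have size at most $2\tau$, so the lemma holds. In the rest of the proof $c=0$, and then $T_\pm(0)=\tau$.

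\medskip
\emph{Step 1.} We construct a random function $g$ that is one-dimensional near most of $\partial\Omega$.

Put $g=\bar u$ in the cubes that miss $S$. Near a cube $Q$ that meets $S$, write $\Omega$ as $\{x_n>\varphi(x')\}$ in rotated coordinates, with $|\nabla\varphi|\le CR$. We use the coordinates $(x',y)$, where $y=x_n-\varphi(x')$. They preserve volume and distort lengths by a factor $1+O(R)$. We only use them inside $S$, so treating them as Euclidean changes the total energy by $O(Rr_{41})=O(\e\tau)$.

Let $\chi(y)\in[0,1]$ equal $1$ for $y\le r_6$ and $0$ for $y\ge r_{41}$, with $|\chi'|\le2/r_{41}$. Let $Z=\e\tau\mathbb Z^{n-1}\cap[-r_{20},r_{20}]^{n-1}$, and consider the functions
\[
u_z(x',y)=\bar u(x'+\chi(y)z,\,y),\qquad z\in Z .
\]
At each point, arrange their values in increasing order as $g_1\le\dots\le g_{\#Z}$. The functions $g_k$ are $O(1)$-Lipschitz, vanish at $y=0$, and equal $\bar u$ for $y\ge r_{41}$. They are obtained by repeatedly replacing two functions by their minimum and maximum. So at almost every point, the pairs $(g_k,\nabla g_k)$ are a permutation of the pairs $(u_z,\nabla u_z)$.

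A \emph{cell} is a set $D\times(0,r_6)\subset Q$, where $D$ belongs to a fixed grid of cubes of side $r_{13}$ in $\R^{n-1}$. Choose one index $k$ for $Q$, and one point $x_D\in D$ for each cell, uniformly at random. Put $g(x',y)=g_k(x_D,y)$ in each cell, and $g=g_k$ in the rest of $Q\cap\Omega$.

\medskip
\emph{Step 2.} We show that for all Borel functions $\Psi:\R\to[0,4]$,
\begin{equation}\label{gest}
\E\int_\Omega\Psi(g)=\int_\Omega\Psi(\bar u)+O(\e\tau),\qquad
\E\int_\Omega\Psi(g)|\nabla g|^2\le\int_\Omega\Psi(\bar u)|\nabla\bar u|^2+O(\e\tau),
\end{equation}
and that the expected total jump of $g$ across the tops of the cells is $O(\e\tau)$.

On average, freezing $x'$ at $x_D$ preserves the first integral and does not increase the second. The average over $k$ equals the average over $z$. For each $z$ we change variables by the shear $x'\mapsto x'+\chi(y)z$. The image of $Q\cap\Omega$ differs from $Q\cap\Omega$ only in $\Sigma'\cap S$, and by \eqref{grid} this contributes $O(\e\tau)$ in total. The first integrand becomes $\Psi(\bar u)$, and the second becomes
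\[
\Psi(\bar u)\big(|\nabla'\bar u|^2+(\partial_y\bar u+\chi'\,z\cdot\nabla'\bar u)^2\big).
\]
The term linear in $z$ averages to zero. The quadratic term contributes $O(r_{20}^2/r_{41})=O(\e\tau)$. This proves \eqref{gest}.

Now let $x',x''\in D$, and compare the lists $(\bar u(x'+z,r_6))_{z\in Z}$ and $(\bar u(x''+z,r_6))_{z\in Z}$. Their entries are $O(r_6)$. A lattice translation matches all but a fraction $Cr_{13}/r_{20}$ of the entries up to $O(\e\tau)$. Sorting two lists does not increase their $\ell^1$ distance, so
\[
\frac1{\#Z}\sum_k|g_k(x',r_6)-g_k(x'',r_6)|\lesssim\e\tau+\frac{r_6r_{13}}{r_{20}}=2\e\tau .
\]
The tops have total area at most $C$, and the claim follows.

\medskip
\emph{Step 3.} We shift $g$ and restore the boundary condition.

In a cell, $g=U(y)$ with $U(0)=0$. Let $X$ be the length of $\{y\in(0,r_6):U(y)<2\ell\}$. By \eqref{gest} and \eqref{mass},
\begin{equation}\label{X}
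\E\sum_{\text{cells}}\Hn(D)\,X\le\E\,|\Omega\cap\{g<2\ell\}|\lesssim\tau\e^{-2}.
\end{equation}
Call the cell \emph{good} if $U$ reaches the value $\tau$, and does so for the first time at some $y_0\le r_3$. Outside the good cells we put $f=T_\pm(g)$ in $\Omega$, according to the sign of the cube.

In a good cell, $T_-(U)=\tau-U$ on $[0,y_0]$. We cut off this piece and attach it, reversed, in front of $T_+(U)$:
\[
U_-=T_-(U)\ \text{ on }[y_0,r_6],\qquad
U_+(y)=\begin{cases}T_-(U(-y)),&-y_0\le y\le0,\\ T_+(U(y)),&0\le y\le r_6.\end{cases}
\]
Both functions are $O(1)$-Lipschitz and vanish at the left end of their interval. The sum of their distributions, and the sum of their energies, are the same as for the pair $T_\pm(U)$. In the cell we let $f$ be $U_\pm$, according to the sign of the cube, after an increasing affine change of its interval to $[0,r_6]$.

This change multiplies the energy by $1\pm y_0/r_6$ and divides the distribution by the same factor. The functions $U_+$ and $U_-$ coincide where $U\ge2\ell$, and $y_0\le X$. So their energies and their distributions differ by $O(X)$. After averaging over the sign, the affine change therefore alters both quantities by $O(y_0X/r_6)=O(\e^3X)$ per unit area of $D$. By \eqref{X}, the expected total is $O(\e\tau)$. Together with \eqref{gest}, this proves the claims on $\E\D(f)$ and $\E\nu_f$. Property (a) holds because $f$ and $\bar u$ are $O(r_{41})$ in $S$.

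\medskip
\emph{Step 4.} We estimate the jumps of $f$.

On the tops of the cells they are at most twice those of $g$. On the sides of the cells they have size $O(r_6)$, on an area at most $Cr_6/r_{13}$. On $\Sigma$ they have size $O(r_{41})$, on an area at most $Cr_{41}/R$. Each of these contributes $O(\e\tau)$.

On $\partial\Omega$ the trace vanishes at the bases of the good cells, and it equals $\tau$ elsewhere. The part of $\partial\Omega$ not covered by cells lies in $\Sigma'$, so its area is $O(\e)$. A cell that is not good has $X\ge r_3$. By \eqref{X}, the bases of such cells have expected area $O(\e)$. Hence $\E\|D^sf\|\lesssim\e\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop exact}]
It remains to prove \eqref{goal} under \eqref{mass}. By the coarea formula and Lemma \ref{lem cons}, there is $r\in(R,2R)$ with
\[
\Per(E_r)\lesssim1+|E_{2R}|/R\lesssim\tau^{-1/20},\qquad N(c\pm r)\le C_0 .
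\]
Let $I=(c-r,c+r)$ and $\delta=\tau^{11/10}$. Take $f$ from Lemma \ref{lem mix} and an independent random wave $G$ of height $\delta$ and length $R$. Set $v=f+1_{E_r}G$. By \eqref{mass}, Lemma \ref{lem wave} and $\tau\le R\le\tau^{19/20}$,
\begin{gather*}
\E\D(v)-\E\D(f)\le(\delta/R)^2|E_r|\le C\tau^{11/10},\qquad\|D^sv\|-\|D^sf\|\le\delta\Per(E_r)\lesssim\tau^{21/20},\\
\E\|\nu_v-\E\nu_v\|\le CR\,\delta^{-1/2}|E_r|^{3/4}\le C\tau^{43/40}.
\end{gather*}
All three bounds are $O(\e\tau)$.

Let $\mathcal S\nu=\nu|_{\R\setminus I}+(\delta^{-1}1_{[0,\delta]})*\nu|_I$. Since $E_r=\{x\in\Omega:f(x)\in I\}$, we have $\E\nu_v=\mathcal S(\E\nu_f)$, which is within $O(\e\tau)$ of $\mathcal S\bar\nu$. Thus \eqref{random} gives
\begin{equation}\label{almostdone}
e\le\bar\D+\W_A(\mathcal S\bar\nu)+O(\e\tau).
\end{equation}

Let $Y(t)=T_\pm(t)+y1_I(t)$. Averaging $(Y,Y)_\#\Pi$ over the sign and over $y\in[0,\delta]$, we obtain a plan from $\mathcal S\bar\nu$ to $\mathcal S\bar\varrho$. To estimate its cost, let $(t,s)\in\spt\Pi$.

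If both points or neither lie in $I$, then $|Y(t)-Y(s)|\le|\Phi_\pm(t)-\Phi_\pm(s)|$. The right side has average $|t-s|$. By concavity, the average of $|Y(t)-Y(s)|^\alpha$ is at most $|t-s|^\alpha$.

If exactly one point lies in $I$, then both are within $2\tau$ of an end of $I$, so $T_\pm$ fixes them. In this case $|Y(t)-Y(s)|^\alpha\le|t-s|^\alpha+\alpha\delta|t-s|^{\alpha-1}$.

The transport term therefore grows by at most $\delta(N(c-r)+N(c+r))\le C\delta$. By \eqref{jensen},
\[
\W_A(\mathcal S\bar\nu)\le\W(\bar\varrho)+A\int|t-s|^\alpha\,d\Pi+C\delta .
\]
Inserting this in \eqref{almostdone} and using Lemma \ref{lem gain}, we find $e\le e-\G/C+O(\tau^{1+\kappa})$. This is \eqref{goal}.
\end{proof}

\section{Regularity and symmetry breaking}\label{sec reg}

\subsection{Existence and regularity}

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix a universal $A$ as in Proposition \ref{prop exact}.

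\emph{Step 1.} We identify the two minimization problems. Every minimizing pair has $\varrho=\nu_u$, so $\dot\nu_u>m_0$ a.e. in $(0,1)$ by Lemma \ref{lem cons}. Hence $u\in\mathcal A$, and $e=J(u)$ by \eqref{Jm}. Since $\mathcal E\le J$ on $\mathcal A$, the minimum of $J$ is attained and equals $e$. Conversely, any minimizer $u$ of $J$ forms a minimizing pair with the diagonal plan.

By Lemma \ref{lem plan}, $p=\mu\,\dot\nu_u^{-\gamma}$ is universally bounded in $C^{0,\alpha}([0,1])$ and vanishes $\nu_u^s$-a.e. By the remarks preceding \eqref{Jm}, this is the second line of \eqref{grad}. If $\mu>0$, then ${u^*}'=-(p/\mu)^{1/\gamma}(u^*)$, which gives the regularity of $u^*$.

\emph{Step 2.} We estimate the gradient. For a bounded $v\in H_0^1(\Omega)$, the plan $(v,u)_\#dx$ shows that $\W_A(\nu_v)\le\W(\nu_u)+A\int|u-v|^\alpha$. Since $\D(u)+\W(\nu_u)=e\le\mathcal E(v)$, we obtain \eqref{almost}.

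Take for $v$ the harmonic replacement $h$ of $u$ in $\Omega_r$, and let $X=\int_{\Omega_r}|\nabla(u-h)|^2$. By the H\"older and Poincar\'e inequalities, $X\le Cr^{n(1-\alpha/2)}(r^2X)^{\alpha/2}$. So $X\le Cr^{n+\alpha}$ for $r\le1$, and Lemma \ref{lem camp} applies with $\beta=\alpha/2$.

\emph{Step 3.} We derive the equation. Let $Y\in C_c^\infty(\Omega;\R^n)$ and $u_h=u\circ(\mathrm{id}+hY)^{-1}$. Define a bounded function $k$ by $k\,\nu_u=u_\#(\Div Y\,dx)$. Then $\nu_{u_h}=(1+hk+O(h^2))\nu_u$. As $p$ vanishes $\nu_u^s$-a.e.,
\[
\frac d{dh}\Big|_{h=0}\W(\nu_{u_h})=-\int_0^1p\,k\,\dot\nu_u\,dt=-\int p\,k\,d\nu_u=-\int_\Omega p(u)\Div Y .
\]
The derivative of $\D(u_h)$ is $\int(\frac12|\nabla u|^2\Div Y-\nabla u\cdot DY\nabla u)$. Since $\D(u_h)+\W(\nu_{u_h})\ge e$, the two derivatives add up to zero. This is \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm smooth}]
Near each point of $\{u=t_0\}$ we rotate so that $\partial_nu>0$, and we write the level sets as $x_n=\psi(x',t)$. Testing \eqref{weak} with $\varphi(x',u)e_n$ gives
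\begin{equation}\label{hodo}
\partial_tP=\Div_{x'}\Big(\frac{\nabla'\psi}{\psi_t}\Big),\qquad\text{where}\quad P=\frac{1+|\nabla'\psi|^2}{2\psi_t^2}+p(t).
\end{equation}
Equivalently, $\Div(DL(\nabla\psi))=\partial_tp$, where $L(\xi)=(1+|\xi'|^2)/(2\xi_n)$ has a positive definite Hessian for $\xi_n>0$. The right side does not depend on $x'$. So the difference quotients of $\psi$ in $x'$ solve homogeneous uniformly elliptic equations in divergence form.

These equations have uniformly continuous coefficients, so $\nabla'\psi\in W^{1,s}_{\rm loc}$ for all $s<\infty$. Then $\nabla'P\in L^s_{\rm loc}$, and $\partial_tP\in L^s_{\rm loc}$ by \eqref{hodo}. Thus $\nabla'\psi$ and $P$ are in $C^{0,1/2}$.

Suppose that $\psi$, $\nabla'\psi$ and $P$ are in $C^{k,1/2}$ in all charts, for some $k\ge0$. Let $\chi_j$ be a smooth partition of unity near $\{u=t_0\}$, subordinate to finitely many charts. For $(t,b)$ near $(t_0,p(t_0))$, set
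\[
M(t,b)=\sum_j\int\chi_j(x',\psi^j)\Big(\frac{1+|\nabla'\psi^j|^2}{2(P^j-b)}\Big)^{1/2}dx' .
\]
Then $M\in C^{k,1/2}$, it is smooth in $b$, and $\partial_bM>0$. For $b=p(t)$ the square root equals $\psi^j_t$, so $\dot\nu_u(t)=M(t,p(t))$. Hence $b=p(t)$ solves
\[
b-\mu(t)M(t,b)^{-\gamma}=0 .
\]
The derivative of the left side in $b$ is at least $1$, and therefore $p\in C^{k,1/2}$. It follows that $\psi_t\in C^{k,1/2}$, so $\psi\in C^{k+1,1/2}$. Schauder estimates for the difference quotients give $\nabla'\psi\in C^{k+1,1/2}$, and then \eqref{hodo} gives $P\in C^{k+1,1/2}$. The argument applies at every level near $t_0$, so induction on $k$ proves the theorem.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{thm examples}]
(i) Let $u$ be a radial solution, with $u=1$ on the sphere of radius $\rho$. Since $\nabla u=0$ there, $|\{u>1-s\}|/s\to\infty$ as $s\to0$. By the second line of \eqref{grad}, this forces $p(1)=0$. For radial functions, \eqref{weak} reads
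\[
\big(\tfrac12u'^2+p(u)\big)'=-\tfrac{n-1}r\,u'^2 .
\]
The quantity in parentheses is nonnegative, nonincreasing, and zero at $r=\rho$. So $u=1$ for all $r\ge\rho$, which contradicts the boundary condition. The rotations of one minimizer thus give infinitely many.

\medskip
(ii) Let $\Omega_k$ be smooth domains, symmetric about a line, that shrink to two disjoint unit disks joined by a segment. The reflection exchanges the disks. A radially decreasing function in one disk has energy $\frac12\int_0^\pi(1+4\pi s)|{u^*}'|^2ds$. Optimizing over $u^*$ gives
\[
\min J\le\frac{2\pi}{\log(1+4\pi^2)}<2\qquad\text{on each }\Omega_k .
\]
If the minimizers $u_k$ were all unique, they would be symmetric. A subsequence would converge weakly in $H^1(\R^2)$ to a symmetric function $u$ supported in the two disks. The functions $u_k^*$ are bounded in $H^1(0,2\pi)$, so they converge uniformly to $u^*$, and $u^*(0)=1$. By lower semicontinuity and the P\'olya--Szeg\H o inequality in each disk,
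\[
2\ge\frac12\int_0^{2\pi}(1+8\pi s)|{u^*}'|^2\,ds\ge\frac{4\pi}{\log(1+16\pi^2)}>2,
\]
a contradiction.

\medskip
(iii) Let $u\in C^3(\overline\Omega)$ be a minimizer. We first show that $p>0$ on $[0,1]$.

Suppose that $p(t_0)=0$. Since $\mu>0$, Lemma \ref{lem cons} gives $|\Theta'|\le C\Theta$, so $\Theta=K+\frac\gamma{\gamma-1}\mu^{1/\gamma}p^{1-1/\gamma}$ is bounded away from zero. Hence $K(t)=-\int_{\{u>t\}}\Delta u$ is bounded away from zero near $t_0$. If $\nabla u$ vanished on all of $\{u=t_0\}\subset\overline\Omega$, this integral would tend to zero by the divergence theorem. So this level contains a regular point, and in particular $t_0<1$. As $\nabla(p(u))=-\Delta u\,\nabla u$, the function $p$ is $C^2$ near $t_0$.

If $p'(t_0)=0$, then $\dot\nu_u$ is bounded below by a multiple of $|t-t_0|^{-2/\gamma}$, which is not integrable. So $t_0=0$ and $p'(0)>0$. Then $u$ is superharmonic where it is small. By the strong maximum principle and Hopf's lemma, $u>0$ in $\Omega$ and $\nabla u\ne0$ on $\partial\Omega$. Thus $\dot\nu_u$ is bounded near $0$, which contradicts $p(0)=0$.

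Therefore $p>0$, and $\nu_u$ has a bounded density. Let $x_0$ be a critical point, and let $a(s)$ be the area of $\{|u-u(x_0)|<s\}$. If $x_0$ is interior and degenerate, then $a(s)$ is at least of order $s^{5/6}$. If it is a saddle, then $a(s)$ is at least of order $s|\log s|$. The same bound holds if $x_0\in\partial\Omega$, since then $u$ is bounded by a multiple of $|x-x_0|\dist(x,\partial\Omega)$. Each case contradicts the boundedness of $a(s)/s$.

So all critical points are interior nondegenerate extrema, and there is at least one. By the Poincar\'e--Hopf theorem, $\Omega$ has positive Euler characteristic. Hence it is simply connected.
\end{proof}

\subsection{The toroidal case}

\begin{proof}[Proof of Theorem \ref{thm torus}]
Put
\[
(b_1,\gamma_1,\mu_1)=(r,\gamma,\mu),\qquad(b_2,\gamma_2,\mu_2)=(1/r,\,2,\,2\pi^2q^2),\qquad\nu_u^j=u_\#(b_j\,dr\,dz).
\]
In place of \eqref{Jm}, we minimize
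\[
\frac12\int_\Omega\frac{|\nabla u|^2}r\,dr\,dz+\sum_{j=1}^2\frac1{\gamma_j-1}\int_0^1\mu_j\,(\dot\nu_u^j)^{1-\gamma_j}\,dt .
\]
The weights are smooth and positive on $\overline\Omega$, and both $\mu_j$ satisfy $(H)$. We truncate and penalize each term of the sum separately, with plans $\Pi_j$ and pressures $p_j$. The proof of Theorem \ref{thm main} then applies with the following changes.
\begin{itemize}
\item Lemmas \ref{lem plan} and \ref{lem wave} are applied to each $j$.
\item In Lemma \ref{lem cons}, $K$ carries the weight $1/r$, and the other terms of $\Theta$ and $\Theta'$ are summed over $j$.
\item Harmonic replacements are taken for the operator $\Div(r^{-1}\nabla\,\cdot\,)$, which satisfies the two estimates in the proof of Lemma \ref{lem camp}.
\item In Section \ref{sec exact}, $2\tau$ is the largest displacement in either plan, and $\G$ is formed with the pressure of a plan that attains it. In Lemmas \ref{lem mass} and \ref{lem gain}, the other term obeys the same estimates, and we discard its gain.
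\item In Lemma \ref{lem mix} with $c=0$, we replace the weights by constants in each set $Q\cap S$. This costs $O(Rr_{41})$, like the change of coordinates.
\end{itemize}
We obtain a minimizer $u\in\mathcal A\cap C^{1,\alpha/2}(\overline\Omega)$ such that $p_j=\mu_j(\dot\nu_u^j)^{-\gamma_j}$ is H\"older continuous and vanishes a.e. with respect to the singular part of $\nu^j_u$. With $p=p_1$ and $F=\sqrt{2p_2}$, this gives \eqref{invariants}. The inner variation of Step 3 gives
\[
\int_\Omega\Big(\frac{\nabla u\cdot DY\nabla u}r+\frac{F(u)^2-|\nabla u|^2}2\Div\frac Yr+p(u)\Div(rY)\Big)\,dr\,dz=0
\]
for all $Y\in C_c^\infty(\Omega;\R^2)$. This is the weak form of the $r$ and $z$ components of the balance of forces. The $\phi$ component is $\Div(F(u)B)=0$. That identity, the equation $\Div B=0$ and the boundary condition all follow from the form of $B$ and from $u=0$ on $\partial\Omega$.
\end{proof}

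\end{document}
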